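\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Scan}{\mathit{Scan}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\New}{\mathit{New}}

\title{A Dichotomy for Database Driven Verification under Integrity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A system that reads a database can be verified by eliminating quantifiers in a model completion of the integrity constraints. Several sufficient conditions for this method to succeed are known.

In this paper we determine exactly when safety of recursive systems is decidable, for two broad classes of constraints: equality-generating dependencies with guarded tuple-generating dependencies, and denial constraints containing disequalities with foreign keys. For every finite set of such constraints, safety is decidable if and only if the set has a model companion with finitely many types in each arity. Thus, whenever any algorithm works, covers exist after adding views, and backward search terminates.

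An equivalent combinatorial criterion also gives the dichotomy over finite databases.
\end{abstract}

\section{Introduction}

A database driven system must be correct for every database that satisfies a set $T$ of integrity constraints. Symbolic model checking of such a system needs a substitute for quantifier elimination, and the \emph{covers} of Gulwani and Musuvathi~\cite{GM} provide one. Calvanese, Ghilardi, Gianola, Montali and Rivkin~\cite{CGGMR} proved that a universal theory has covers precisely when it has a model completion. They deduced that safety is decidable for one-variable axioms over acyclic foreign keys, and asked for an extension to further integrity constraints.

Other positive results cover amalgamation classes~\cite{BST}, hierarchical systems with keys~\cite{DLV}, and a lightweight ontology language~\cite{CGMM}. On the negative side, a single functional dependency can make verification undecidable~\cite{DHPV}. Likewise, Datalog satisfiability is decidable under constraints that forbid conjunctive queries~\cite{CV92}, but not in general once these contain inequalities~\cite{LS}. These results give sufficient conditions or particular hard instances. They do not say what happens for an arbitrary given $T$, nor whether a different technique could succeed where the model-theoretic one fails.

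In this paper we answer both questions (Theorem~\ref{thm:main} below). Our constraints include arbitrary functional and inclusion dependencies, with cycles and composite keys allowed. Our systems are sets of constrained Horn clauses, that is, transition systems extended with recursion. Call a set of values \emph{closed} if one can add to the database a second copy of everything outside the set without violating $T$. We show that \emph{safety is decidable if and only if any $k$ values lie in a closed set whose size is bounded in terms of $k$}. This holds over arbitrary databases and over finite ones. Over arbitrary databases, the condition says that $T$ has a model companion with finitely many types. In this sense the method of~\cite{CGGMR} is complete.

We build on three earlier ideas. Cherlin, Shelah and Shi~\cite{CSS} related model companions to algebraic closure for graphs with forbidden subgraphs; Lemmas~\ref{lem:ec}(c) and~\ref{lem:K} adapt their Lemmas~4 and~1. Enumerating a generated structure by a recursive program is a classical technique for program schemes (see~\cite{HKT}); here it must be done with partial, set-valued operations whose undefinedness cannot be tested. Finally, finite models are obtained from Otto's realisations of amalgamation patterns~\cite{Otto1,Otto2}. The dichotomy over arbitrary databases does not depend on this last result.

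Section~\ref{sec:setting} states the theorem. Section~\ref{sec:bounded} proves its decidable half, and Sections~\ref{sec:gen} and~\ref{sec:undec} prove the rest. Section~\ref{sec:app} gives applications.

\section{Preliminaries}

Unless stated otherwise, signatures are finite, relational and single-sorted, with equality and without nullary symbols. Models are nonempty. We write $M$ both for a structure and for its support, and $M[P]$ for the substructure on $P$. A tuple is sometimes identified with the set of its entries. A \emph{fact} of $M$ is a relational atom $R(\bar a)$ true in $M$. For the standard results recalled here, see~\cite{Hodges}.

\subsection{Model companions}

A model of $T$ is \emph{existentially closed} (e.c.) if it satisfies every existential formula, with parameters in it, that holds in some larger model of $T$. Our theories are $\forall\exists$, so every model extends to an e.c.\ one. The \emph{existential type} of a tuple is the set of existential formulae it satisfies. A partial map is \emph{type-preserving} if it leaves existential types unchanged; such a map is a partial isomorphism.

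A \emph{model companion} of $T$ is a theory $T^*$ with the same universal consequences, modulo which every formula is equivalent to an existential one. Its models are the e.c.\ models of $T$. We say that $T^*$ has \emph{finitely many types} if for each $k$ there are finitely many formulae in $k$ variables up to $T^*$-equivalence. For a complete theory this is $\aleph_0$-categoricity.

A \emph{complement} of an existential formula $\phi(\bar x)$ is an existential formula $\phi^c(\bar x)$ such that $\phi\wedge\phi^c$ is $T$-unsatisfiable and $\phi\vee\phi^c$ holds in all e.c.\ models. If every existential formula has a complement, then adding the sentences $\forall\bar x\,(\phi\vee\phi^c)$ to $T$ gives a model companion.

An element is \emph{algebraic} over $\bar a$ if it satisfies a formula $\eta(\bar a,y)$ with finitely many solutions. By Neumann's lemma, if no entry of $\bar c$ is algebraic over $\bar a$, then some elementary extension contains a tuple disjoint from $\bar c$ that satisfies the same formulae over $\bar a$.

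\subsection{Guarded sets and free amalgams}

A subset of $M$ is \emph{guarded} if it has at most one element or all its elements occur in a single fact. A literal of a conjunction is \emph{guarded} if it has at most one variable or all its variables occur in a single positive relational literal of the conjunction. A \emph{local embedding} is a map between structures whose restriction to each guarded set is an embedding. Local embeddings preserve conjunctions of guarded literals.

Suppose that $M$ and $M'$ induce the same structure on a common, possibly empty, subset $A$. The \emph{free amalgam} $M*_AM'$ is obtained by making them disjoint outside $A$ and taking the union of their elements and facts. Both sides are substructures of it, and each guarded set lies in one side. We call $M*_AM$ the \emph{double} of $M$ over $A$. The \emph{fold} $\pi:M*_AM\to M$, which identifies the two copies, is a local embedding.

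\section{Integrity Constraints and Recursive Systems}\label{sec:setting}

\begin{definition}
A \emph{constraint theory} is a finite set $T$ of sentences of the following two forms.
\begin{itemize}
\item \emph{Denial constraints} $\forall\bar x\,\neg\gamma$, where $\gamma$ is a conjunction of guarded relational literals and arbitrary disequalities.
\item \emph{Guarded dependencies} $\forall\bar x\,(\alpha(\bar x)\to\exists\bar y\,\psi(\bar x,\bar y))$, where $\psi$ is quantifier-free. Here $\alpha$ is a relational atom containing all of $\bar x$, or else $\alpha=\top$ and $|\bar x|\le1$.
\end{itemize}
The theory has \emph{type (E)} if each denial constraint has at most one unguarded disequality. It has \emph{type (K)} if each guarded dependency is \emph{keyed}, meaning that
$T\models\alpha(\bar x)\wedge\psi(\bar x,\bar y)\wedge\psi(\bar x,\bar y')\to\bar y=\bar y'$.
\end{definition}

Type (E) allows arbitrary equality-generating dependencies $\beta\to u=v$, written as denials of $\beta\wedge u\ne v$. These may be combined with inclusion dependencies, disjunctive guarded tuple-generating dependencies and forbidden conjunctive queries. Type (K) allows keys, cardinality bounds and forbidden subgraphs, together with foreign keys of any width.

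Sorts are represented by unary predicates. A unary function or a constant is represented by its graph, with a functional dependency and a totality axiom. A universal one-variable axiom then becomes a keyed dependency whose variables $\bar y$ name its subterms. So the finitely axiomatized one-variable DB theories of~\cite{CGGMR} are covered, whether their signature is acyclic or not.

A tuple satisfying $\alpha$ is a \emph{trigger}, and a corresponding solution of $\psi$ is a \emph{witness}. A solution of $\gamma$ is a \emph{violation}. Throughout, $N\ge2$ bounds the number of variables in the denial constraints of $T$. We use two observations repeatedly.
\begin{itemize}
\item An injective local embedding sends violations to violations.
\item A free amalgam of two models of $T$ satisfies the guarded dependencies, because each trigger lies in one side.
\end{itemize}

\begin{definition}
A \emph{system} is a finite set of clauses
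\[ I(\bar x)\leftarrow\phi\wedge I_1(\bar x_1)\wedge\dots\wedge I_n(\bar x_n). \]
The $I,I_i$ are new predicates, one of which is the nullary predicate $\Err$. The formula $\phi$ is quantifier-free. It may use further variables, the relations of $T$, and \emph{free} database relations that $T$ does not mention. The system is \emph{linear} if $n\le1$ in every clause. It is \emph{safe} over a class $\cC$ of models of $T$ if $\Err$ is not derivable in any member of $\cC$, under any interpretation of the free relations.
\end{definition}

Existential formulae can be used in place of $\phi$, by dropping their quantifiers. A transition system with initial formula $\iota$, transition formula $\tau$ and unsafe formula $\upsilon$ is the linear system
\[ I(\bar x)\leftarrow\iota,\qquad I(\bar x')\leftarrow\tau\wedge I(\bar x),\qquad \Err\leftarrow\upsilon\wedge I(\bar x). \]
Non-linear clauses express recursive procedures and recursive views. In the \emph{safety problem}, $T$ and $\cC$ are fixed and the system is the input.

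\begin{definition}
A subset $A$ of a model $M$ of $T$ is \emph{closed} if $M*_AM\models T$. The theory $T$ is \emph{bounded over $\cC$} if for every $k$ there is an $\ell$ such that, in every member of $\cC$, each set of at most $k$ elements lies in a closed set of at most $\ell$ elements.
\end{definition}

When $\cC$ is not mentioned, it is the class of all models of $T$.

\begin{theorem}\label{thm:main}
Let $T$ be a constraint theory of type (E) or (K).
\begin{enumerate}
\item[(i)] The following are equivalent: safety over all models of $T$ is decidable; $T$ is bounded; $T$ has a model companion with finitely many types.
\item[(ii)] Safety over the finite models of $T$ is decidable if and only if $T$ is bounded over its finite models.
\end{enumerate}
\end{theorem}

\section{Closed Sets and Model Companions}\label{sec:bounded}

In this section $T$ is any constraint theory. An \emph{obstruction} is a pair $(Q,X)$, where $Q$ is a structure with at most $N$ elements and $X\subseteq Q$, such that $Q*_XQ$ has a violation. A subset $A$ of a model $M$ is closed iff no pair $(M[P],P\cap A)$ is an obstruction. Hence a computable universal formula expresses that the entries of a tuple form a closed set, and type-preserving maps preserve closedness of finite sets. Moreover, if $M\subseteq M'$ are models and $B$ is closed in $M'$, then $B\cap M$ is closed in $M$. So it suffices to check boundedness on e.c.\ models.

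\begin{lemma}\label{lem:ec}
Let $M$ be an e.c.\ model of $T$, and let $\bar a$ enumerate a finite closed set $A$, possibly with repetitions.
\begin{enumerate}
\item[(a)] If an existential formula $\phi(\bar a,\bar z)$ has a solution disjoint from $A$, then it has a solution disjoint from any given finite set.
\item[(b)] If $B$ is finite and closed, so is $A\cap B$.
\item[(c)] The tuple $\bar a$ satisfies an existential formula $\theta$ such that $T\models\theta\to\neg\phi$ for every existential $\phi$ false of $\bar a$. All solutions of $\theta$ in $M$ have the existential type of $\bar a$. One can take $\theta$ from a finite set $\Theta_n$ computable from $T$ and $n=|\bar a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The double of $M$ over $A$ is a model with a solution outside $M$, and $M$ is e.c.

(b) Suppose that $(Q,X)$ is an obstruction with $Q\subseteq M$ and $X=Q\cap A\cap B$. By (a), some embedding $f:Q\to M$ fixes $Q\cap A$ and sends the other elements outside $Q\cup B$. Then $f(Q)\cap B=X$. By (a) applied to $B$, some embedding of $f(Q)$ fixes $X$ and sends the other elements outside $Q$. We obtain an injective local embedding $Q*_XQ\to M$, which is impossible.

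(c) Let $\theta$ state the diagram of $\bar a$. In addition, for each isomorphism type over $A$ of a structure $M[A\cup P]$, with $P\cap A=\emptyset$ and $|P|\le N$, let it state that there are $N+1$ copies over $A$ that are pairwise disjoint outside $A$. By (a), $\bar a$ satisfies $\theta$. Let $\Theta_n$ consist of all formulae of this shape.

Let $M'\models T$ and $M'\models\theta(\bar b)$. Identify $\bar b$ with $\bar a$. We claim that $M*_AM'\models T$. Otherwise there is a violation on $P\cup P'$, where $P\subseteq M\setminus A$ and $P'\subseteq M'$ have at most $N$ elements each. One of the $N+1$ copies of $P$ in $M'$ misses $P'$. Sending $P$ to that copy and fixing $A\cup P'$ gives an injective local embedding into $M'$, a contradiction.

Since $M$ is e.c., every existential formula true of $\bar b$ is therefore true of $\bar a$. If $M'$ is a copy of $M$, the converse holds for the same reason. \qed
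\end{proof}

We next build models by gluing copies of one finite piece. Let $S$ be a finite nonempty set, and let $\cR$ be a set of partial injections of $S$ that is closed under inverses. An \emph{$N$-acyclic atlas} for $(S,\cR)$ is a nonempty family of injections $f:S\to U$, called \emph{charts}, whose images cover $U$ and which satisfy the following.
\begin{description}
\item[(A1)] For each chart $f$ and each $\rho\in\cR$ there is a chart $f'$ with $f'\rho=f$ on the domain of $\rho$.
\item[(A2)] For any charts $f,f'$, the partial map $(f')^{-1}f$ is the identity of $S$ or a composite of members of $\cR$.
\item[(A3)] For each $P\subseteq U$ with $|P|\le N$, the distinct nonempty sets $P\cap f(S)$ can be listed as $e_1,\dots,e_m$ so that for every $i>1$ there is $j<i$ with $e_i\cap(e_1\cup\dots\cup e_{i-1})\subseteq e_j$.
\end{description}
A countable atlas always exists. Start with one copy of $S$, and repeatedly glue to every copy a new copy along each $\rho\in\cR$. The copies form a tree decomposition, which gives (A2) and (A3). We call this the \emph{tree atlas}.

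We also use two results from the literature.
\begin{itemize}
\item Given a first-order sentence and a number $w$, it is decidable whether the sentence has an at most countable model of treewidth at most $w$ (Courcelle~\cite{Cou}).
\item For all $S$, $\cR$ and $N$ there is an $N$-acyclic atlas with $U$ finite. This is the one-site case of Otto's realisation theorem~\cite{Otto1}, which rests on~\cite{Otto2}.\footnote{It is enough to have (A2) for overlapping charts. On passing to a connected component it holds for all pairs, because the composite of the maps along a chain of charts is contained in the map between its ends.}
\end{itemize}
We say that $T$ has the \emph{finite model property} if every finite substructure of a model embeds in a finite model.

\begin{proposition}\label{prop:atlas}
Suppose that, in all models of $T$, each guarded set lies in a closed set of at most $\ell$ elements. Then $T$-satisfiability of existential formulae is decidable, uniformly in $T$ and $\ell$, and $T$ has the finite model property.
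\end{proposition}

\begin{proof}
Let $F$ be a finite nonempty subset of an e.c.\ model $M$. By Lemma~\ref{lem:ec}(c), there are closed sets $A_1,\dots,A_n$ of size at most $\ell$ such that every closed set of size at most $\ell$ has a type-preserving bijection onto one of them. Let $W$ consist of $F\cup A_1\cup\dots\cup A_n$ together with a witness for each trigger in this union.

For each guarded set $g$ of $M[W]$, choose a closed set $B_g\supseteq g$ of size at most $\ell$, and a type-preserving bijection $\rho_g$ from $B_g$ onto some $A_i$. Call $W$ and the sets $B_g$ the \emph{blocks}, and let $S$ be their union. The size of $S$ has a bound computable from $T$, $\ell$ and $|F|$. Let $\cR$ consist of the maps $\rho_g$ and their inverses. Every composite of one or more members of $\cR$ is type-preserving, and by Lemma~\ref{lem:ec}(b) its domain and range are closed.

Take any $N$-acyclic atlas for $(S,\cR)$. Let the facts of $U$ be the images, under all charts, of the facts of $M$ that lie inside a block. The maps in (A2) are partial isomorphisms of $M$, so each chart restricts to an embedding of each block. In particular, $M[F]$ embeds in $U$. Note that every guarded set of $U$ is the image under a chart of a subset of some $B_g$. We show that $U\models T$.

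\emph{Guarded dependencies.} A trigger of $U$ has the form $f(\bar a)$, where $\bar a\subseteq B_g$ is a trigger of $M$. By (A1), it equals $f'(\rho_g\bar a)$ for some chart $f'$. The trigger $\rho_g\bar a$ has a witness in $W$, and $f'$ carries this witness to $U$.

\emph{Denial constraints.} Let $P\subseteq U$ with $|P|\le N$. It suffices to find an injective local embedding $U[P]\to M$. Take $e_1,\dots,e_m$ as in (A3), and charts $f_i$ with $e_i=P\cap f_i(S)$. Call an embedding $M[S]\to M$ \emph{good} if it is type-preserving on each closed subset of $S$. By Lemma~\ref{lem:ec}(c), goodness is expressed by an existential formula in the values of the embedding.

We choose good embeddings $h_1,\dots,h_m$, starting with the inclusion $h_1$. For $i>1$, take $j$ as in (A3), and let $\rho=f_j^{-1}f_i$ have domain $C$. Since $e_i\ne e_j$, the map $\rho$ is not the identity of $S$, so $C$ and $\rho(C)$ are closed. By Lemma~\ref{lem:ec}(a), for every $t$ there are $t$ good embeddings that fix $C$ pointwise and send $S\setminus C$ to pairwise disjoint sets. This is an existential property of $C$, and $h_j\rho$ is type-preserving. So there are also $t$ good embeddings that extend $h_j\rho$ and send $S\setminus C$ to pairwise disjoint sets. For large $t$, one of them sends $S\setminus C$ outside the images of $h_1,\dots,h_{i-1}$. Let it be $h_i$.

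The maps $h_if_i^{-1}$ on the sets $e_i$ combine into an injection $h:P\to M$. Indeed, let $p\in e_i$. If $p$ lies in an earlier set, then $p\in e_j$ and its two values agree. Otherwise $f_i^{-1}(p)\notin C$, so $p$ receives a new value.

Finally, a nonempty guarded set of $U[P]$ lies in the image of a block under some chart $f$. If $P\cap f(S)=e_i$, then on this set $h=h_i\circ(f_i^{-1}f)\circ f^{-1}$, a composite of partial isomorphisms. So $h$ is a local embedding.

Using the tree atlas, we see that a satisfiable existential formula has a model whose treewidth is computably bounded. Courcelle's theorem gives decidability. Using a finite atlas, we get the finite model property. \qed
\end{proof}

\begin{theorem}\label{thm:bounded}
A bounded constraint theory has a decidable model companion with finitely many types. Its safety problem is decidable, and has the same answers over finite and over arbitrary models.
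\end{theorem}

\begin{proof}
For each $k$ we can compute a bound $\ell(k)$ as in the definition of boundedness, by searching for a proof from $T$ of the corresponding first-order sentence. In particular, Proposition~\ref{prop:atlas} applies.

Fix $\bar x$ of length $k$ and $\bar y$ of length $\ell(k+1)$. Let $\Lambda_k$ be the finite set of formulae $\exists\bar y\,\theta(\bar x,\bar y)$ with $\theta\in\Theta_{k+\ell(k+1)}$. For existential $\phi(\bar x)$ put
\[ \phi^c=\bigvee\{\lambda\in\Lambda_k\mid\lambda\wedge\phi\text{ is $T$-unsatisfiable}\}. \]
This formula is computable. Each $k$-tuple of an e.c.\ model extends by $\ell(k+1)$ entries to an enumeration of a closed set. So Lemma~\ref{lem:ec}(c) shows that $\phi^c$ is a complement of $\phi$.

Hence $T^*$ exists, and every formula can be effectively converted to an existential one modulo $T^*$. An existential formula is $T^*$-satisfiable iff it is $T$-satisfiable, so $T^*$ is decidable. Every formula in $\bar x$ is also equivalent to the negation of an existential formula, and hence to a disjunction of members of $\Lambda_k$. So $T^*$ has finitely many types.

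Given a system, add its free relations to the signature. This does not change which sets are closed, and the constructions above are uniform in the signature. The tuples derived within $s$ rounds are defined by computable existential formulae. These increase with $s$, so they become stationary modulo $T^*$, and we can detect when they do. Derivations survive in extensions, so the system is unsafe iff the final formula for $\Err$ is $T^*$-satisfiable. A derivation uses finitely many elements, so the last claim follows from the finite model property. \qed
\end{proof}

\section{Generating Closed Sets}\label{sec:gen}

Closedness is a universal condition, whereas a system can only test existential ones. To exploit unboundedness, we must generate closed sets by finitely many existential formulae. From now on, $\cC$ is the class of all models of $T$ or the class of its finite models.

An existential formula $\chi(\bar x,\bar y)$ is \emph{determinate over $\cC$} if, in members of $\cC$, any two solutions of $\chi(\bar a,\bar y)$ have the same set of entries. For a finite set $\cX$ of such formulae, let $\gen A_\cX$ be the least superset of $A$ that contains every solution of $\chi(\bar a,\bar y)$ whenever it contains $\bar a$ and $\chi\in\cX$. We call $T$ \emph{productive over $\cC$} if, for some $\cX$ and $k$, there is no finite bound on $|\gen A_\cX|$ for $k$-element sets $A$ in members of $\cC$.

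If $A$ is closed, then $\gen A_\cX=A$. Otherwise the double over $A$, which belongs to $\cC$, would contain two solutions with different sets of entries. Hence \emph{a theory that is productive over $\cC$ is not bounded over $\cC$}. We now work towards the converse.

\begin{lemma}\label{lem:E}
Let $T$ have type (E). There is a finite set $\cX$ of determinate formulae $\chi(\bar x,y)$ such that, in every model, $A$ is closed iff $\gen A_\cX=A$. Each $\chi$ is an existentially quantified conjunction of guarded literals.
\end{lemma}

\begin{proof}
Let $A\subseteq M$ not be closed, and let the assignment $\sigma$ be a violation of $\forall\bar w\,\neg\gamma$ in the double. The fold $\pi$ preserves the conjunction $\gamma_0$ of the guarded literals of $\gamma$. Since $\pi\sigma$ is not a violation, $\gamma$ is $\gamma_0\wedge u\ne v$, where $\sigma(u)$ and $\sigma(v)$ are the two copies of some $b\notin A$.

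In $\gamma_0$, identify the variables that have the same value under $\pi\sigma$. Let $\bar x$ be the resulting variables with values in $A$, let $y$ be the one with value $b$, and quantify the others existentially. This gives a formula $\chi(\bar x,y)$ with $M\models\chi(\bar a,b)$ for some $\bar a\subseteq A$. Only finitely many formulae arise in this way.

It remains to see that $\chi$ is determinate. In any model, take two solutions $s_1,s_2$ of its matrix that agree on $\bar x$. Evaluate each variable $w$ of $\gamma$ according to $s_i$ when $\sigma(w)$ lies in the $i$th copy of $M$. This is unambiguous on $A$. Under $\sigma$, each literal of $\gamma_0$ lies within one copy, so the new assignment satisfies $\gamma_0$. It must then satisfy $u=v$, which says that $s_1(y)=s_2(y)$. \qed
\end{proof}

\begin{remark}\label{rem:fd}
Suppose that $\gamma$ is $R(\bar x,u,\bar z)\wedge R(\bar x,v,\bar z')\wedge u\ne v$, which expresses a functional dependency. The two facts in the proof then lie in different copies, so $\sigma(\bar x)\subseteq A$. For this constraint we may therefore take $\chi=\exists\bar z\,R(\bar x,y,\bar z)$.
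\end{remark}

With several unguarded disequalities, a violation need not single out an element. We find one by passing to the model companion.

\begin{lemma}\label{lem:comp}
A constraint theory with a model companion $T^*$ is bounded or productive. If $T^*$ has finitely many types, the theory is bounded.
\end{lemma}

\begin{proof}
Let $\delta(\bar x,\bar z)$ be the diagram of an obstruction $(Q,X)$, with $\bar x$ for $X$ and $\bar z$ for $Q\setminus X$. In a model of $T$, no two solutions of $\delta(\bar a,\bar z)$ are disjoint, since they would give an injective local embedding of $Q*_XQ$.

Suppose that $M\models T^*$ and $M\models\delta(\bar a,\bar c)$. By Neumann's lemma, some entry of $\bar c$ satisfies a formula $\eta(\bar a,y)$ with exactly $n$ solutions, for some finite $n$. The statement ``$y_1,\dots,y_n$ are exactly the solutions of $\eta(\bar x,y)$'' is $T^*$-equivalent to an existential formula $\chi(\bar x,\bar y)$. The determinacy of $\chi$ is a universal consequence of $T^*$, and hence of $T$.

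By compactness, there is a finite set $\cX$ of determinate formulae such that, for each of the finitely many $\delta$,
\[ T^*\models\delta(\bar x,\bar z)\to\bigvee_{\chi}\exists\bar y\,\bigl(\chi(\bar x,\bar y)\wedge\text{$\bar y$ meets $\bar z$}\bigr), \]
where $\chi$ ranges over the members of $\cX$ of matching arity. Thus in an e.c.\ model, no set $\gen A_\cX$ has an obstruction, and every such set is closed.

If $T$ is not productive, these sets witness boundedness. They also do so if $T^*$ has finitely many types. Indeed, all elements of $\gen A_\cX$ are algebraic over $A$, and the finitely many algebraic formulae in $|A|+1$ variables give a uniform bound on their number. \qed
\end{proof}

\begin{lemma}\label{lem:K}
If $T$ has type (K) and is not productive, then it has a model companion.
\end{lemma}

\begin{proof}
Let $\cX_0$ consist of the formulae $\alpha\wedge\psi$ from the guarded dependencies. They are determinate. In a model, the substructure on $\gen F_{\cX_0}$, for nonempty $F$, is again a model, and its size is bounded in terms of $|F|$. So an existential formula $\phi(\bar x)$ is $T$-equivalent to a finite disjunction of statements ``some embedding of $D$ sends $\bar d$ to $\bar x$'', where $D$ is a finite model of $T$.

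Let $M$ be e.c., let $Z\subseteq D$, and suppose that $f:Z\to M$ does not extend to an embedding of $D$. We claim that there is a set $V$ with $f(Z)\subseteq V\subseteq M$, of size bounded in terms of $|D|$ and $N$, such that $f$ has no such extension in any model containing $M[V]$. We use induction on $|D\setminus Z|$.

If $f$ is not an embedding of $D[Z]$, take $V=f(Z)$. This covers the case $Z=D$. Otherwise identify $Z$ with $f(Z)$. As $M$ is e.c., the amalgam $M*_ZD$ is not a model, so it has a violation. Let $P$ be the set of elements of this violation that lie in $M$. Let $V$ be the union of $Z$, $P$, and the sets given by induction for the maps $f\cup\{d\mapsto p\}$, where $d\in D\setminus Z$ and $p\in P$.

Suppose that $f$ extends to an embedding $g$ of $D$ in a model $M'\supseteq M[V]$. By the choice of $V$, the set $g(D\setminus Z)$ misses $P$. So $g$ and the identity give an injective local embedding of $M[Z\cup P]*_ZD$ in $M'$. This contradiction proves the claim.

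Consequently, whenever $\phi(\bar a)$ fails in an e.c.\ model, a substructure of bounded size containing $\bar a$ has a diagram that is $T$-inconsistent with $\phi(\bar a)$. There are finitely many such diagrams. Their disjunction, with the other elements existentially quantified, is a complement of $\phi$. \qed
\end{proof}

Lemmas~\ref{lem:E}, \ref{lem:comp} and~\ref{lem:K} together give the following.

\begin{proposition}\label{prop:alt}
Every constraint theory of type (E) or (K) is bounded or productive.
\end{proposition}

\section{Undecidability via Determinate Formulae}\label{sec:undec}

\begin{proposition}\label{prop:undec}
If $T$ is productive over $\cC$, then safety over $\cC$ is undecidable.
\end{proposition}

\begin{proof}
Let $\cX=\{\chi_1,\dots,\chi_m\}$ and $k\ge1$ witness productivity. By adding dummy variables, assume that each $\chi_j$ has inputs $x_1,\dots,x_r$. We use free unary relations $P_1,\dots,P_m$ and free binary relations $L_0,\dots,L_r$. They tell the system which formula to apply next, to which arguments, and which output to keep.

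All predicates of the system except $\Err$ carry parameters $p_1,\dots,p_k$, and every clause requires these to be distinct. We omit the parameters from the notation. The first clauses are
\begin{align*}
\Next(p_t,p_{t+1})&\leftarrow\top &&(1\le t<k),\\
\Scan_i(c,p_1)&\leftarrow\top &&(1\le i\le r),\\
\Scan_i(c,z')&\leftarrow\Scan_i(c,z)\wedge\neg L_i(c,z)\wedge\Next(z,z') &&(1\le i\le r).
\end{align*}
For each $j$ and each output variable $y$ of $\chi_j(\bar x,\bar y)$, we add
\begin{align*}
\Next(c,y)\leftarrow{}&\bigwedge_{t<k}c\ne p_t\ \wedge\ P_j(c)\wedge\bigwedge_{j'\ne j}\neg P_{j'}(c)\\
&\wedge\bigwedge_{i=1}^r\bigl(\Scan_i(c,x_i)\wedge L_i(c,x_i)\bigr)\wedge\chi_j(\bar x,\bar y)\\
&\wedge L_0(c,y)\wedge\bigwedge_{y'\in\bar y}\bigl(L_0(c,y')\to y'=y\bigr).
\end{align*}

\emph{In every member of $\cC$, for all free relations and fixed parameters, $\Next$ is a partial function.} We argue by induction on the rounds of the derivation. Suppose that the part of $\Next$ derived so far is a partial function. If $\Scan_i(c,x)$ has been derived and $L_i(c,x)$ holds, then $x$ is the first element on the $\Next$-path from $p_1$ that satisfies $L_i(c,\cdot)$. So in the following round, $c$ determines $j$ and $\bar x$ in the last clause. Determinacy then fixes the set of entries of $\bar y$, and $L_0$ selects at most one of them. By monotonicity, this round also produces all the earlier pairs, so the enlarged relation is a partial function.

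\emph{For every $n$, some member of $\cC$ can be expanded so that the $\Next$-path from $p_1$ has $n$ distinct elements.} By productivity, some member contains distinct elements $a_1,\dots,a_n$ such that, for $k\le t<n$, the element $a_{t+1}$ is an output of some $\chi_j$ on arguments among $a_1,\dots,a_t$. Put $p_t=a_t$ for $t\le k$. For $k\le t<n$, let $P_j(a_t)$ hold for that $j$ only. Let $L_i(a_t,\cdot)$ hold only of the $i$th argument, and let $L_0(a_t,\cdot)$ hold only of $a_{t+1}$. Then $\Next(a_t,a_{t+1})$ is derivable, by induction on $t$.

In other databases the path may run into a cycle. We cut it before the first repetition:
\begin{align*}
\New(p_1,y)&\leftarrow y\ne p_1,\\
\New(z',y)&\leftarrow\New(z,y)\wedge\Succ(z,z')\wedge y\ne z',\\
\Succ(z,z')&\leftarrow\Next(z,z')\wedge\New(z,z').
\end{align*}
Let $z_0=p_1,z_1,\dots$ be the longest initial segment of the path without repetitions. By induction, $\New$ consists exactly of the pairs $(z_t,y)$ with $y\notin\{z_0,\dots,z_t\}$, and $\Succ$ consists exactly of the pairs $(z_t,z_{t+1})$.

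Given a two-counter machine, introduce a predicate $I_q(u,v)$ for each state $q$, and represent the counter value $t$ by $z_t$. Start from $I_{q_0}(p_1,p_1)$. Express increments and decrements by $\Succ$, and zero tests by equality with $p_1$. Derive $\Err$ from the halting state. Every derivation of $\Err$ describes a halting run. Conversely, a halting run can be reproduced on a long enough path. So the system is unsafe over $\cC$ iff the machine halts from zero counters, which is undecidable~\cite{Minsky}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(i)]
If $T$ is bounded, Theorem~\ref{thm:bounded} gives the other two conditions. If it is not, then safety is undecidable by Propositions~\ref{prop:alt} and~\ref{prop:undec}, and Lemma~\ref{lem:comp} excludes a model companion with finitely many types. \qed
\end{proof}

\subsection{Finite databases}

A theory may be bounded over its finite models without being bounded. We show that finitely many additional constraints then remove the offending infinite models.

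\begin{lemma}\label{lem:fin}
Let $T$ have type (E) or (K), and suppose that it is not productive over its finite models. Then some bounded constraint theory $T'\supseteq T$ has the same finite models and has the finite model property.
\end{lemma}

\begin{proof}
It suffices to find a constraint theory $T'\supseteq T$ that has the same finite models, has the finite model property, and is bounded or productive. Indeed, the inequality $|\gen A_\cX|\ge n$ is witnessed by a finite substructure. So if $T'$ were productive, $T$ would be productive over its finite models.

\emph{Suppose that $T$ has type (E).} Take $\cX$ from Lemma~\ref{lem:E}. There is an $\ell$ with $|\gen g_\cX|\le\ell$ for all guarded sets $g$ in finite models. Failure of this bound is witnessed by one fact or one element, at most $\ell+1$ applications of members of $\cX$, and some disequalities. So finitely many denial constraints express the bound. Add them to $T$ to obtain $T'$.

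Let $M\models T'$ and $A=\gen A_\cX\subseteq M$. The double $M_2$ over $A$ satisfies $T$. If $M_2\models\chi(\bar a,b)$ with $\chi\in\cX$ and $\bar a\subseteq M$, then also $M_2\models\chi(\bar a,\pi b)$, so $b=\pi b\in M$. Hence a subset of either copy generates the same set in $M_2$ as in that copy, and $M_2\models T'$. Thus every set $\gen A_\cX$ is closed with respect to $T'$. It follows that $T'$ is bounded or productive, and Proposition~\ref{prop:atlas} gives the finite model property.

\emph{Suppose that $T$ has type (K).} Take $\cX_0$ as in Lemma~\ref{lem:K}, and an $\ell$ with $|\gen g_{\cX_0}|\le\ell$ for all guarded sets $g$ in finite models. Enumerate $\gen{\bar x}_{\cX_0}$ canonically: list the distinct entries of $\bar x$, and repeatedly append the first missing entry of a witness, taking the triggers in a fixed lexicographic order.

Modulo $T$, a quantifier-free formula $\psi'(\bar x,y_1,\dots,y_\ell)$ says that $\bar y$ is this whole enumeration, padded by repeating its last entry. This is because both the order and the presence of a witness for every trigger can be read from the diagram of $\bar x\bar y$. Obtain $T'$ by adding the dependencies $\forall\bar x\,(\alpha\to\exists\bar y\,\psi')$, for $\alpha=R(\bar x)$ with $R$ any relation symbol, and for $\alpha=\top$ with one variable. They are keyed, so $T'$ is bounded or productive by Proposition~\ref{prop:alt}.

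Let $F$ be a finite nonempty subset of $M\models T'$. Let $D$ be the union of the elements and facts of $M[F]$ and of the structures $M[\gen g_{\cX_0}]$, for $g$ guarded in $M[F]$. Then $D$ is finite, it contains $M[F]$ as a substructure, and its inclusion in $M$ is an injective local embedding. Each trigger of $D$ lies in some $\gen g_{\cX_0}$ and has its witness there. So $D$ is a finite model of $T$, and hence of $T'$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(ii)]
If $T$ is productive over its finite models, then it is not bounded over them, and Proposition~\ref{prop:undec} gives undecidability. Otherwise take $T'$ from Lemma~\ref{lem:fin}. Sets closed for $T'$ are closed for $T$, so $T$ is bounded over its finite models. Safety over these models coincides with safety over all models of $T'$, which is decidable by Theorem~\ref{thm:bounded}. \qed
\end{proof}

Within Theorem~\ref{thm:main}, Otto's theorem is needed only for part (ii) with type (E).

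\section{Model-Checking Applications}\label{sec:app}

We first make precise the sense in which covers are a complete method. As in~\cite{CGGMR}, a theory is \emph{locally finite} if it has finitely many inequivalent atoms in each finite set of variables.

\begin{corollary}
Let $T$ have type (E) or (K), and suppose that safety over its models is decidable. Then there is a locally finite universal theory $T^+$, in an expansion of the signature by countably many views, that has decidable constraint satisfiability, computable covers, and the same safe transition systems as $T$. The backward search of~\cite{CGGMR} always terminates modulo $T^+$.
\end{corollary}

\begin{proof}
Add to $T^*$ a relation symbol, with its definition, for each existential formula. The resulting theory eliminates quantifiers effectively, so it is the model completion of its universal part $T^+$. Covers exist by~\cite[Theorem~1]{CGGMR}. In the original signature, $T^+$ and $T$ have the same universal consequences, and hence the same safe systems. The remaining claims hold because $T^*$ is decidable and has finitely many types. \qed
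\end{proof}

\begin{corollary}
Let $T$ have type (E) or (K) and be bounded over $\cC$. Then it is decidable whether all infinite runs of a transition system over $\cC$ satisfy an LTL formula whose atoms are quantifier-free formulae.
\end{corollary}

\begin{proof}
Take the product with a B\"uchi automaton for the negated formula. Over a finite database, an accepting run exists iff some reachable accepting state lies on a cycle. This is a safety question for a system that stores that state.

Over arbitrary databases, form the finite computable graph of the complete $T^*$-types of states, with an edge when some transition joins the two types. In a model of $T^*$, every state of the first type then has a successor of the second. So accepting runs exist iff the graph has an accepting path. \qed
\end{proof}

For keys with a single attribute, the dichotomy does not need recursion.

\begin{corollary}\label{cor:linear}
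Let $T$ be a constraint theory whose unguarded disequalities all come from functional dependencies with at most one attribute on the left. Then Theorem~\ref{thm:main} holds for linear systems. In particular, for a DB theory with finitely many universal one-variable axioms, safety of linear systems is decidable iff the theory is locally finite.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:fd}, closed sets are generated by finitely many partial functions $\chi_j(x,y)$. If $T$ is not bounded over $\cC$, these functions give arbitrarily long simple paths in members of $\cC$. Replace $\Next(c,y)$ by the existential formula
$\bigvee_j\bigl(P_j(c)\wedge\bigwedge_{j'\ne j}\neg P_{j'}(c)\wedge\chi_j(c,y)\bigr)$.

To increment a counter $u$, guess $u'$ with $\Next(u,u')$, and walk from $p_1$ to the first occurrence of $u$, checking that $u'$ is not met. To decrement $u\ne p_1$, walk from $p_1$ to the first element whose successor is $u$. Both loops are linear. For a DB theory, the closed sets are those closed under its functions and constants, so boundedness is local finiteness. \qed
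\end{proof}

Implication for functional and inclusion dependencies is undecidable in general~\cite{CV85}. Finite reasoning is well understood for inclusion dependencies and guarded rules alone~\cite{Rosati,BGO}, and for functional dependencies with unary inclusion dependencies~\cite{AB}. The next result allows composite keys together with cyclic inclusion dependencies of any width.

\begin{corollary}
Suppose that attributes have disjoint sorts, linearly ordered so that in each functional dependency of $T$ the sort on the right is above all sorts on the left. Let the other members of $T$ be guarded dependencies, and denial constraints without unguarded disequalities. Then safety is decidable, and so is implication from $T$ of functional and inclusion dependencies. The answers over finite and over arbitrary databases agree.
\end{corollary}

\begin{proof}
The theory is bounded, by Remark~\ref{rem:fd} and induction on the sorts. Failure of a functional dependency is an existential sentence. An inclusion dependency $R(\bar x,\bar z)\to\exists\bar y\,R'(\bar x,\bar y)$ can fail iff $R(\bar x,\bar z)\wedge G(\bar x)$ is satisfiable, where $G$ is new and we add the denial of $G(\bar x)\wedge R'(\bar x,\bar y)$. This addition preserves the hypotheses. Now apply Proposition~\ref{prop:atlas} and Theorem~\ref{thm:bounded}. \qed
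\end{proof}

\begin{example}
Suppose that an employee and a project determine a role, and that everyone who is reported to reports to someone. This theory is bounded, although its inclusion dependency is cyclic. If we also require that each employee reports to at most one person, safety becomes undecidable. It becomes decidable again if every reporting chain of five steps must end in a step from a person to that same person.
\end{example}

\begin{example}
Graphs that omit finitely many given connected subgraphs form a theory of type (K). So safety over them is decidable exactly when the model companion studied in~\cite{CSS} is $\aleph_0$-categorical. By~\cite{CSS}, this is the case when we forbid two triangles sharing one vertex. If we forbid the $4$-cycle instead, safety is undecidable. The common neighbour of two distinct vertices is then determinate, and four points generate the infinite incidence graph of a free projective plane.
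\end{example}

\section{Conclusions and Future Work}

For constraints of types (E) and (K), one structural property separates decidable from undecidable verification of recursive systems. On the decidable side, quantifier elimination in a suitable companion always provides the algorithm.

Three questions remain open here. First, Proposition~\ref{prop:undec} uses non-linear clauses, and we have removed them only in the setting of Corollary~\ref{cor:linear}. We do not know whether every unbounded theory of these types has an undecidable safety problem for linear systems. Second, for a constraint theory of neither type, boundedness still implies decidability, but our proof of the converse needs a model companion to exist (Lemma~\ref{lem:comp}). Third, we give neither a procedure for testing boundedness nor complexity bounds. For an implementation, the natural next step is to compute the complements of Theorem~\ref{thm:bounded} by saturation, as~\cite{CGGMR} does for covers in the empty theory.

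\end{document}
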